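\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\one}{\mathbf 1}
\newcommand{\tE}{\widetilde{\mathbb E}_N}
\newcommand{\tP}{\widetilde{\mathbb P}_N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Multi-component Brownian motions with pair interactions]{Hydrodynamic Limit of Multi-component Brownian Motions with Pair Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian particles of finitely many types on the circle, interacting through repulsive pair potentials whose range is comparable to the interparticle distance. Both the diffusivities and the potentials may depend on the types. At every density, and for all initial laws with entropy of order $N$, we prove that the limit points of the empirical densities solve a Maxwell--Stefan system whose mobility is given by a variational formula. We also prove a large deviation upper bound. When the types differ only in color and the initial profile is bounded, the solution is unique. This settles the two-color problem for Varadhan's interacting diffusions and gives propagation of chaos for that model.
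\end{abstract}

\maketitle

\section{Introduction}

This article concerns the large-scale behavior of a mixture of Brownian particles with short-range pair interactions. For one type of particle on the circle, Varadhan \cite{V1} proved that the empirical density follows a nonlinear heat equation whose nonlinearity is the thermodynamic pressure; see also \cite{U}. His proof uses the gradient property: the total force is the divergence of a local stress. This property is lost as soon as the particles are divided into two groups, even if the groups differ only in color.

On the lattice, such systems are treated by the non-gradient method \cite{V2,Q,VY,KL}. For diffusions, the color problem has been solved for locally interacting Brownian motions, which interact only when they collide \cite{G,S1}. Seo \cite{S2} extended this to two components with different diffusivities and obtained the Maxwell--Stefan equation. These works rely on an explicit solution of the cell problem, and none is available for a pair potential. It is observed in \cite[Section 2]{S2} that the non-gradient method had not been applied to interacting diffusions, and the two-color version of \cite{V1} is stated there as an open problem.

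Since then, homogenization and equilibrium fluctuations have been established for continuum non-gradient systems with Poisson invariant measures \cite{GGM,GMN}, and closed forms have been classified for general lattice systems with product measures \cite{BS}. For pair potentials, density fluctuations and self-diffusion in equilibrium are classical \cite{Sp,GP}. To our knowledge, none of these results gives the evolution of such a mixture out of equilibrium.

We derive this evolution for any number of types, with arbitrary diffusivities and type-dependent repulsive potentials of class $C^2$. We assume neither low density nor local equilibrium at time zero. For the color problem we obtain convergence of the whole sequence for all times. For a general mixture we identify the equation satisfied by every limit point, but we do not prove uniqueness of its weak solutions.

\subsection{Outline}
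Section \ref{s2} defines the model, states the results and explains the two constructions behind the proof. Section \ref{s3} contains the equilibrium theory, including a characterization of closed fields for continuum Gibbs measures. The hydrodynamic limit is proved in Section \ref{s4}. Section \ref{s5} proves uniqueness and propagation of chaos for the multi-color system, and puts the general equation in Maxwell--Stefan form.

\section{Model and Main Result}\label{s2}

\subsection{Types of particles}
Fix $m\ge1$, diffusivities $D_1,\dots,D_m>0$ and a mean density $\bar\rho>0$. Put $L=N/\bar\rho$. Particle $i\in\{1,\dots,N\}$ has a position $x_i\in\T=\R/\mathbb Z$ and a type $c(i)\in\{1,\dots,m\}$. The types may be random, but they do not change in time. The positions solve
\begin{equation}\label{sde}
dx_i=-D_{c(i)}\partial_iH_N\,dt+\sqrt{2D_{c(i)}}\,dB_i,\qquad
H_N=\sum_{i<j}V_{c(i)c(j)}\big(L(x_i-x_j)\big),
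\end{equation}
where the $B_i$ are independent Brownian motions.

\begin{assumption}\label{a1}
The functions $V_{ab}=V_{ba}\in C^2(\R)$ are even, non-increasing on $[0,\infty)$, and vanish outside $[-1,1]$.
\end{assumption}

The probability $\nu_N\propto e^{-H_N}$ on $(\T\times\{1,\dots,m\})^N$ is reversible. We fix $T>0$ and write $\mathbb P_N^{eq}$ and $\mathbb P_N$ for the laws on $[0,T]$ of the process started from $\nu_N$ and from $F_N^0\nu_N$.

\begin{assumption}\label{a2}
$\int F_N^0\log F_N^0\,d\nu_N\le CN$ for a constant $C$.
\end{assumption}

The empirical densities are $\pi_a^N(t)=L^{-1}\sum_{i:c(i)=a}\delta_{x_i(t)}$. Let $\mathbb Q_N$ be the law under $\mathbb P_N$ of $\pi^N=(\pi^N_a)_a$ on $C([0,T],\mathscr M(\T)^m)$.

\subsection{Gibbs measures and the mobility matrix}
A configuration $\eta$ is a locally finite family of points $y\in\R$, each with a type $c(y)$. We write $y^a$ for a point at $y$ of type $a$. The energy of a finite configuration is denoted by $H$, and
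\[
U(y|\eta)=\sum_{y'\in\eta}V_{c(y)c(y')}(y-y')
\]
is the energy needed to insert $y$. For activities $z\in[0,\infty)^m$ there is a unique Gibbs measure $\mu_z$ (Lemma \ref{gibbs}). Its expectation $E_z$ is characterized by
\begin{equation}\label{gnz}
E_z\sum_{y\in\eta}f(y,\eta\setminus y)=\sum_az_a\int_\R E_z\big[e^{-U(y^a|\eta)}f(y^a,\eta)\big]dy,\qquad f\ge0 .
\end{equation}
Let $\varrho_a(z)$ be its density of type $a$. Let $p(z)=\lim\ell^{-1}\log Z_\ell$ be the pressure, where $Z_\ell$ is the grand canonical partition function of an interval of length $\ell$.

A \emph{field} assigns a number $\xi_y(\eta)=\xi(y|\eta\setminus y)$ to each $y\in\eta$. The translation covariant fields of finite norm form a Hilbert space $\mathscr H_z$, with
\[
\langle\xi,\xi'\rangle_z=E_z\sum_{y\in\eta\cap[0,1]}\xi_y\xi'_y
=\sum_az_aE_z\big[e^{-U(0^a|\eta)}(\xi\xi')(0^a|\eta)\big].
\]
A vector $q\in\R^m$ is identified with the field $q_{c(y)}$, and $D\xi$ is the field $D_{c(y)}\xi_y$.

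A function is \emph{local} if it depends only on $\eta\cap[-R,R]$ for some $R$. A field $\bv$ is local if, in addition, $\bv_y=0$ for $|y|>R$. We write $\tau_s$ for the same object centered at $s$, and $\bar\bv=\int\tau_s\bv\,ds$. By stationarity and the Cauchy--Schwarz inequality,
\begin{equation}\label{bar}
\langle\xi,\bar\bv\rangle_z=E_z\sum_y\xi_y\bv_y,\qquad \|\bar\bv\|_z^2\le2R\,E_z\sum_y\bv_y^2 .
\end{equation}

Let $\mathcal C_z$ consist of the local functions $\psi$ whose restrictions to $n$-point configurations belong to $H^1_{loc}(\R^n)$, and for which $E_z[\psi^2+\sum_y(\partial_y\psi)^2]<\infty$. Let $\mathscr G_z$ be the closure in $\mathscr H_z$ of $\{\overline{\nabla\psi}:\psi\in\mathcal C_z\}$. The \emph{mobility} is the symmetric matrix defined by
\begin{equation}\label{mob}
q\cdot M(z)q=\inf_{\xi\in q+\mathscr G_z}\langle D\xi,\xi\rangle_z .
\end{equation}
It is continuous in $z$, positive definite when all $z_a>0$, and at most $\operatorname{diag}(D_a\varrho_a)$ (Proposition \ref{pM}).

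\subsection{Main result}
We call a path $\br\in C([0,T],\mathscr M(\T)^m)$ \emph{regular} if, for almost every $t$, it has a density $\varrho(z(t,\cdot))$ with $z(t,\cdot)\in H^1(\T)^m$, and
\begin{equation}\label{energy}
\int_0^T\!\!\int_\T q\cdot M(z)q\,dx\,dt<\infty,\qquad q_a=\partial_xz_a/z_a .
\end{equation}
Here $q_a=0$ where $z_a=0$. The bound on $M$ implies that $J=-M(z)q$ is integrable. A \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\rho_a=\partial_x\Big[\sum_bM_{ab}(z)\,\partial_x\log z_b\Big],\qquad \rho_a=\varrho_a(z),
\end{equation}
is a regular path with $\partial_t\br+\partial_xJ=0$ in distributions. For a regular path put
\[
I(\br)=\sup_{\phi}\Big\{\Big[\int_\T\phi\cdot d\br\Big]_0^T-\int_0^T\!\!\int_\T\big(\br\cdot\partial_t\phi+J\cdot\partial_x\phi+\partial_x\phi\cdot M(z)\partial_x\phi\big)dx\,dt\Big\},
\]
where $\phi$ ranges over $C^\infty([0,T]\times\T)^m$. Put $I=\infty$ on all other paths. The zeros of $I$ are exactly the weak solutions.

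\begin{thm}\label{t1}
Under Assumptions \ref{a1} and \ref{a2}, the family $\{\mathbb Q_N\}$ is tight, and each of its limit points is concentrated on weak solutions of \eqref{pde}. If $F_N^0\le e^{KN}$ for a constant $K$, then for every closed set $\mathcal F$,
\begin{equation}\label{ld}
\limsup_{N\to\infty}L^{-1}\log\mathbb Q_N(\mathcal F)\le-\inf_{\mathcal F}I .
\end{equation}
\end{thm}

Section \ref{sMS} shows that, where all densities are positive, $J=-Mq$ is the Maxwell--Stefan law
\begin{equation}\label{ms}
-\rho_a\,\partial_x\log z_a=\frac{J_a}{D_a}+\sum_{b\ne a}f_{ab}(z)\,(\rho_bJ_a-\rho_aJ_b),\qquad f_{ab}=f_{ba}.
\end{equation}

Suppose now that $V_{ab}=V$ and $D_a=D$, so that the types are only colors and the positions follow the model of \cite{V1}. Let $P(\rho)$ be the pressure of the one-component system at density $\rho$, and let $E^0_\rho$ be expectation under its reduced Palm measure. The self-diffusion coefficient (cf.\ \cite{GP}) is
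\begin{equation}\label{self}
S(\rho)=D\inf_\varphi E^0_\rho\Big[(1+\partial_{y_0}\varphi)^2+\sum_{y\in\eta}(\partial_y\varphi)^2\Big].
\end{equation}
The infimum is over translation invariant local functions $\varphi(y_0|\eta)$ of a tagged point $y_0$ and the remaining points, with the same regularity as in $\mathcal C_z$.

\begin{thm}\label{t2}
Consider the multi-color system under Assumptions \ref{a1} and \ref{a2}. Suppose that $\pi_a^N(0)\to\rho_a^0\,dx$ in probability, with $\rho_a^0\in L^\infty(\T)$.
\begin{enumerate}
\item (Hydrodynamic limit) $\pi^N$ converges in probability to the unique weak solution with initial value $(\rho_a^0)$. With $\rho=\sum_a\rho_a$, the equation reads
\begin{equation}\label{color}
\partial_t\rho=D\,\partial_x^2P(\rho),\qquad
\partial_t\rho_a=\partial_x\Big[\rho S(\rho)\,\partial_x\frac{\rho_a}{\rho}+D\frac{\rho_a}{\rho}\,\partial_xP(\rho)\Big].
\end{equation}
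\item (Propagation of chaos) The empirical process $N^{-1}\sum_i\delta_{x_i(\cdot)}$ converges in probability to a deterministic law on $C([0,T],\T)$. This is the law \eqref{fdd} of the diffusion whose forward equation is the second equation in \eqref{color}.
\end{enumerate}
\end{thm}

We now explain the two main features of the proof. The first concerns dense clusters. Moving a particle through $n$ others can cost a factor $e^{Cn}$, which the entropy bound does not control. A few clusters could therefore block the flux without affecting the empirical densities. We exclude this by moving an empty interval, a \emph{cavity}, through the configuration. The particles cross the cavity one at a time, and a repulsive energy can only decrease when it opens. This produces \emph{bounded} observables, with means $e^{-4p}$ and $z_ae^{-4p}$, whose spatial derivatives are exact divergences of \emph{bounded} fields. They give both the two-block estimate and the energy estimate. The construction is related in spirit to the mobile clusters of constrained lattice gases \cite{BT}.

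The second feature is a characterization of closed fields that needs no sharp spectral gap for the conservative dynamics. We keep Varadhan's localization by conditional expectations \cite{V2,VY}, but apply it to a truncated potential. It is then enough to show that the potential concentrates in probability. We deduce this from a birth-and-death Poincar\'e inequality, using isolated particles as a reservoir.

\section{Equilibrium Theory}\label{s3}

Constants in this section are locally uniform in $z$, except in Section \ref{sclosed}, where $z$ is fixed. We write $|z|=\sum_az_a$.

\subsection{Gibbs measures}
Let $\mu_W$ be the Gibbs measure in a bounded interval $W$ with an arbitrary boundary condition, and let $n(w)\in\mathbb N^m$ count the points of $w$ by type.

We call $[3j,3j+3)$, $j\in\mathbb Z$, a \emph{slot} of $\eta$ if its outer thirds are empty and its middle third contains at most one point. Given the set of slots and the rest of the configuration, the contents of the slots are independent. Each is empty with probability $1/(1+|z|)$, and contains a uniformly placed point of type $a$ with probability $z_a/(1+|z|)$.

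\begin{lem}\label{gibbs}
\begin{enumerate}
\item The measure $\mu_z$ is unique, stationary, ergodic and continuous in $z$. It is the local limit of $\mu_W$ as $W\uparrow\R$. These measures are stochastically dominated by the Poisson process of intensity $z$.
\item Uniformly in $W$ and in the boundary condition,
\begin{equation}\label{poinc}
\Var_{\mu_W}Y\le C\sum_az_a\int_W\mu_W\big[(Y(w\cup y^a)-Y(w))^2\big]dy .
\end{equation}
\item The pressure is $C^1$ with $z_a\partial_ap=\varrho_a$, and $\varrho$ is continuous and injective. For $m=1$, both $\varrho$ and $P$ are increasing and locally bi-Lipschitz on $[0,\infty)$, and $\varrho$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
These are standard facts, and we recall the arguments; for (2), compare \cite{BCC}.

(1) Since $V\ge0$, the conditional intensity is at most $z$. This gives the domination \cite{GK}. It also shows that a unit interval is empty with conditional probability at least $e^{-|z|}$, whatever happens elsewhere. Take two boundary conditions that differ on one side of $W$, and reveal the two configurations one unit interval at a time from that side. At each step both can be made empty with probability $e^{-|z|}$, after which they can be coupled to agree. The influence of a boundary condition at distance $r$ is thus at most $Ce^{-cr}$ in total variation. This implies (1).

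(2) For $w=\{y_1,\dots,y_n\}$ and $w_i=\{y_1,\dots,y_i\}$, we have
\[
(Y(w)-Y(\emptyset))^2\le n\sum_i(Y(w_i)-Y(w_{i-1}))^2 .
\]
The Boltzmann factor of $w$ is at most that of $w_{i-1}$, and $n/n!\le1/((i-1)!(n-i)!)$. Integrating out $y_{i+1},\dots,y_n$ gives \eqref{poinc} with $C=e^{|z||W|}$.

For long $W$, place unit intervals in $W$ so that the gaps between them, and those at the two ends, have lengths between $R$ and $2R$. Let $\Pi_1$ and $\Pi_2$ be the conditional expectations given the configuration in the odd-numbered and the even-numbered intervals. Under either conditioning the remaining pieces are independent and of bounded length. By the Efron--Stein inequality, $\|Y-\Pi_iY\|^2$ is at most $C_R$ times the right side of \eqref{poinc}.

Changing one odd interval affects only the two neighboring even intervals, each with probability at most $Ce^{-cR}$, and conversely. For large $R$, the self-adjoint operator $\Pi_1\Pi_2\Pi_1$ therefore contracts Lipschitz constants for the Hamming distance by a factor $1/4$. Hence $\|\Pi_1\Pi_2\|\le1/2$ on centered functions. For centered $Y$ this gives $\frac12\|Y\|\le\|Y-\Pi_1Y\|+\|Y-\Pi_2Y\|$, which proves (2).

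(3) By (1), $\ell^{-1}\partial_a\log Z_\ell\to E_ze^{-U(0^a|\eta)}$, which proves the first claim. The covariance matrix of $n$ under $\mu_W$ is at most $C|W|\operatorname{diag}(z)$ by (2). Conditioning on everything except the contents of the slots shows that, for long $W$, it is at least $c|W|\operatorname{diag}(z)$. This matrix is the Hessian of $\log Z_{|W|}$ in the variables $\log z_a$. Also $\varrho_a=0$ exactly when $z_a=0$. Injectivity and the Lipschitz bounds follow. For $m=1$, Jensen's inequality gives $\varrho\ge ze^{-C\varrho}$, so $\varrho$ is onto.
\end{proof}

Fix a smooth cutoff $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For each integer $R$ fix $\kappa_R\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-R-1,R+1]$. We call
\[
\psi=\psi_0\cdot\vartheta\Big(K^{-1}\sum_{y\in\eta}\kappa_R(y)\Big)
\]
\emph{tame} if $K\in\mathbb N$ and $\psi_0$ is smooth and depends only on $\eta\cap[-R,R]$. Then $\psi$ and $\overline{\nabla\psi}$ are bounded and continuous.

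\begin{lem}\label{tame}
There is a countable family of tame functions, independent of $z$, whose fields $\overline{\nabla\psi}$ are dense in $\mathscr G_z$ for every $z$.
\end{lem}

\begin{proof}
Since $|\kappa_R'|^2\le C\kappa_R$, the squared partial derivatives of the cutoff sum to at most $C/K$. Multiplying $\psi_0\in\mathcal C_z$ by the cutoff therefore changes its gradient by $o(1)$ as $K\to\infty$. For fixed $K$, only configurations with at most $2K$ points in $[-R-1,R+1]$ matter. Mollify $\psi_0$ in every position, taking $R$ larger than its range. The mollified functions converge in $H^1$ on these finitely many sectors, and hence in $\mathscr H_z$ by \eqref{bar}. Countability follows from the separability of $C^1$ on these sectors.
\end{proof}

\subsection{Green's formula for a moving cavity}
Let $I_0=(-2,2)$. For a configuration $\eta$, let $\hat\eta$ be obtained by collapsing $I_0$: the points of $I_0$ are sent to $0$, and all other points move a distance $2$ towards $0$. Put
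\[
w(\eta)=e^{H(\eta)-H(\hat\eta)},\qquad w^x(\eta)=e^{H(\eta)-H(\widehat{\eta\setminus x})}\quad(x\in\eta).
\]
The exponents depend only on $\eta\cap[-3,3]$, so they are defined for infinite $\eta$ as well. Let $e_y$ be the field equal to $1$ at $y$ and to $0$ elsewhere. For the empty cavity, define
\[
\theta^0=w\,\one\{\eta\cap I_0=\emptyset\},\qquad
\bv^0=-w\sum_y\one\{\eta\cap I_0=\{y\}\}\,e_y .
\]
For the cavity carrying a particle of type $a$, define
\begin{align*}
\theta^a&=\frac12\sum_xw^x\,\one\{\eta\cap I_0=\{x\}\},\\
\bv^a&=\frac12\sum_xw^x\Big[\one\{\eta\cap I_0=\{x\}\}\,e_x-\sum_{y\ne x}\one\{\eta\cap I_0=\{x,y\}\}\,e_y\Big],
\end{align*}
where $x$ runs over the points of type $a$ in $(-1,1)$. Finally put
\[
u^0(z)=e^{-4p(z)},\qquad u^a(z)=z_ae^{-4p(z)} .
\]

\begin{prop}\label{cavity}
For $0\le a\le m$, the function $\theta^a$ and the field $\bv^a$ are bounded. For Lipschitz $\chi$ with compact support,
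\begin{equation}\label{green}
\operatorname{div}\Big(e^{-H}\int\chi(s)\,\tau_s\bv^a\,ds\Big)=e^{-H}\int\chi'(s)\,\tau_s\theta^a\,ds
\end{equation}
in the sense of distributions in the particle positions. The same identity holds on a long circle, and in an interval with a frozen exterior if $\chi$ is supported away from the endpoints. Moreover $E_z\theta^a=u^a(z)$, and for $\xi\in q+\mathscr G_z$,
\begin{equation}\label{pair}
\langle\xi,\bar\bv^0\rangle_z=-4u^0\,\varrho\cdot q,\qquad
\langle\xi,\bar\bv^a\rangle_z=u^a(q_a-4\varrho\cdot q)\quad(a\ge1).
\end{equation}
\end{prop}

\begin{proof}
Collapsing $I_0$ does not increase the distance between two points outside $I_0$, nor that between a point inside and a point outside. The point $x\in(-1,1)$ does not interact with the outside. By Assumption \ref{a1}, the weights $w$ and $w^x$ are therefore at most $\exp\max_{a,b}V_{ab}(0)$ wherever they are used. This is the only use of monotonicity in the paper.

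We prove \eqref{green} for $a\ge1$; for $a=0$, omit the particle $x$. Fix the label of a particle $x$ of type $a$, an offset $r\in(-1,1)$, and numbers $\zeta_j$ indexed by the other particles. Consider the path
\[
s\longmapsto\big(x=s+r,\quad y_j=\zeta_j+2\operatorname{sgn}(\zeta_j-s)\big).
\]
At $s=\zeta_j$ the particle $y_j$ jumps from $s+2$ to $s-2$. Along this path, a test function $\Phi$ satisfies
\[
\frac{d\Phi}{ds}=\partial_x\Phi-\sum_j\delta(s-\zeta_j)\int_{-2}^2\partial_j\Phi\big|_{y_j=s+r'}\,dr' .
\]
Multiply by $\frac12\chi(s)e^{-H(\zeta)}$, integrate over $s,r,\zeta$, and sum over the label of $x$. For fixed $s$, the changes of variables to the particle positions have unit Jacobian, and $e^{-H(\zeta)}=e^{-H}\tau_sw^x$. We obtain
\[
-\int e^{-H}\Phi\int\chi'\,\tau_s\theta^a\,ds=\int e^{-H}\int\chi\,\tau_s\bv^a\cdot\nabla\Phi\,ds,
\]
which is \eqref{green}. By a partition of unity, it suffices to consider $\chi$ supported in a unit interval. The field then moves only nearby particles, and the factors of $e^{-H}$ that involve distant particles are constant along it. This gives the two variants.

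Under the Gibbs measure in $(-\ell,\ell)$ with empty exterior, the same change of variables shows that $\theta^0$ has mean $Z_{2\ell-4}/Z_{2\ell}$. This ratio converges by Lemma \ref{gibbs}, necessarily to $e^{-4p}$. The particle $x$ contributes a factor $z_a$, so $E_z\theta^a=u^a$. A crossing particle of type $b$ ranges over an interval of length $4$ and sits at the origin of the collapsed configuration. It contributes a factor $4z_bE_ze^{-U(0^b|\eta)}=4\varrho_b$. By \eqref{bar}, this proves \eqref{pair} for $\xi=q$.

Finally, let $\psi$ be tame. Take $\chi=1$ on a large neighborhood of the range of $\psi$, with linear ramps of length $R$. By \eqref{green},
\[
\langle\overline{\nabla\psi},\bar\bv^a\rangle_z=E_z\sum_y\bar\bv^a_y\,\partial_y\psi=-E_z\Big[\psi\int\chi'\,\tau_s\theta^a\,ds\Big].
\]
The right side tends to zero as $R\to\infty$, by the ergodic theorem. Lemma \ref{tame} completes the proof.
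\end{proof}

\subsection{Closed fields}\label{sclosed}
Given a compactly supported function of one or two positions, we call $h$ \emph{admissible} if it is bounded, continuous and local, and vanishes whenever the number of points within distance $1$ of those positions exceeds some constant.

For types $a,b$, a function $\varphi\in C_c^\infty(\R^2)$ and an admissible $h$, consider the bounded continuous local field
\begin{equation}\label{curl}
\bv=\sum_{y\ne y'}e^{H(\eta)-H(\eta')}h(\eta')\big(\partial_2\varphi(y,y')\,e_y-\partial_1\varphi(y,y')\,e_{y'}\big).
\end{equation}
Here $c(y)=a$, $c(y')=b$ and $\eta'=\eta\setminus\{y,y'\}$. Term by term, $\operatorname{div}(e^{-H}\bv)=0$.

We call $\xi\in\mathscr H_z$ \emph{closed} if $\langle\xi,\bar\bv\rangle_z=0$ for all these fields; countably many of them suffice. By \eqref{gnz}, this means that $\partial_{y'}\xi_y=\partial_y\xi_{y'}$ in distributions, for almost every configuration of the other points. Every element of $q+\mathscr G_z$ is closed. The converse is the main result of this section.

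\begin{thm}\label{closed}
If $\xi\in\mathscr H_z$ is closed, then $\xi\in q+\mathscr G_z$, where $q_a=E_z\,\xi(0^a|\eta)$ for the types with $z_a>0$.
\end{thm}

\begin{proof}
We discard the types with $z_a=0$. The numbers $q_a$ are finite, because $E_ze^{U(0^a|\eta)}<\infty$. After subtracting $q$, we may assume $q=0$. We write $E=E_z$ and let $\ell\to\infty$.

Put $W=(-3\ell,3\ell)$ and $\Lambda=(-3\ell,7\ell)$. Fix the configuration outside $\Lambda$ and the numbers of points of each type inside. Then $\xi$ is a closed $L^2$ form on a cube, so $\xi_y=\partial_y\Psi$ for $y\in\eta\cap\Lambda$, with $\Psi\in H^1$. We normalize $\Psi$ to have Lebesgue mean zero, which makes it measurable and symmetric among points of the same type.

Let $w=\eta\cap W$, and let $\sigma$ be the contents of the slots in $(4\ell,7\ell)$. Let $\mathcal O$ be the $\sigma$-field generated by the remaining points. Given $\mathcal O$, these slots are known, $w$ and $\sigma$ are independent, and $w$ has a law $\mu_W$.

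\emph{Step 1: moving one point.} For $y,y'\in\Lambda$,
\begin{equation}\label{move}
|\Psi(\eta\cup y^a)-\Psi(\eta\cup y'^a)|\le\Delta(\eta):=\max_b\sup_{s,s'\in\Lambda}\Big|\int_s^{s'}\xi(r^b|\eta)\,dr\Big| .
\end{equation}
Since $q=0$, the ergodic theorem gives $\Delta/\ell\to0$ almost surely.

Let $G$ be the event that $\sum_b\int_\Lambda e^{U(r^b|\eta\setminus\sigma)}dr\le C_0\ell$. It does not depend on $\sigma$. For large $C_0$, Poisson domination and a fourth moment bound give $\mu_z(G^c)\le C\ell^{-2}$. The points of $\sigma$ change $U$ by a bounded amount. On $G$, the Cauchy--Schwarz inequality therefore gives
\[
\frac{\Delta^2}{\ell^2}\le\frac C\ell\sum_b\int_\Lambda e^{-U(r^b|\eta)}\xi(r^b|\eta)^2\,dr .
\]
The right side is an ergodic average of an integrable function, and hence is uniformly integrable. Thus
\begin{equation}\label{sub}
\ell^{-2}E[\Delta^2;G]+\ell\,\mu_z(G^c)\longrightarrow0 .
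\end{equation}

\emph{Step 2: concentration of the potential.} Let $k=n(w)+n(\sigma)$. For given $\mathcal O$, and every value of $k$, define
\[
h_k(w)=E[\Psi\mid\mathcal O,\ w,\ n(\sigma)=k-n(w)].
\]
Set $h_k(w)=0$ if the conditioning is impossible, and let $c_k$ be a median of $h_k$ under $\mu_W$. We claim that, under $\mu_z$,
\begin{equation}\label{conc}
\ell^{-3/2}\big(h_k(w)-c_k\big)\longrightarrow0\quad\text{in probability.}
\end{equation}

Call $(\mathcal O,k)$ \emph{typical} if there are at least $c\ell$ slots and $|k-E[k|\mathcal O]|\le K_0\sqrt\ell$. By \eqref{poinc} and Chebyshev's inequality, this has probability at least $1-CK_0^{-2}-o(1)$. For each $\mathcal O$ there are at most $C(K_0)\ell^{m/2}$ typical values of $k$. Put
\[
\chi(w)=\vartheta\big(|n(w)-\mu_W[n]|/(K\sqrt\ell)\big).
\]
Given $\mathcal O$, the vector $n(\sigma)$ is multinomial. When there are at least $c\ell$ slots, all of its probabilities are at most $C\ell^{-m/2}$. If $(\mathcal O,k)$ is typical and $\chi(w)\ne0$, the values $k-n(w)$ and $k-n(w)-e_a$ both have probability at least $c(K_0,K)\ell^{-m/2}$ for large $\ell$.

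For such $k$ and $w$, sample $\sigma$ conditioned on $n(\sigma)=k-n(w)-e_a$. Choose a uniform point $y'$ in the middle third of a uniformly chosen empty slot. Then $\sigma\cup y'^a$ has the law conditioned on the counts $k-n(w)$. Hence \eqref{move} gives, for $y\in W$,
\begin{equation}\label{addone}
|h_k(w\cup y^a)-h_k(w)|\le E[\Delta\mid\mathcal O,\ w,\ n(\sigma)=k-n(w)-e_a].
\end{equation}

Let $Y_k$ be either of the functions $\min\{1,\ell^{-3/2}(h_k-c_k)_\pm\}$. The function $\chi Y_k$ vanishes with $\mu_W$-probability at least $1/2$, so its second moment is at most twice its variance. Adding a point changes $\chi$ by at most $C/(K\sqrt\ell)$, and $\mu_W(\chi\ne1)\le CK^{-2}$. Applying \eqref{poinc} to $\chi Y_k$ and using \eqref{addone}, we obtain
\begin{multline*}
\mu_W[Y_k^2]\le CK^{-2}+C\ell\,\mu_W(G^c)\\
+C\ell^{-2}\sum_a\mu_W\Big[\one_G\one_{\{\chi\ne0\}}\,E\big[\Delta^2\mid\mathcal O,w,n(\sigma)=k-n(w)-e_a\big]\Big].
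\end{multline*}
Multiply by $\ell^{-m/2}$, sum over typical $k$, and average over $\mathcal O$. By the lower multinomial bound, the last term contributes at most $C(K_0,K)\ell^{-2}E[\Delta^2;G]$. By the upper multinomial bound, the left side dominates a constant multiple of $E[Y_k(w)^2;\text{typical}]$. Thus \eqref{sub} gives
\[
\limsup_{\ell\to\infty}E[Y_k(w)^2;\text{typical}]\le C(K_0)K^{-2}.
\]
Letting $K\to\infty$ and then $K_0\to\infty$ proves \eqref{conc}.

Now define the bounded random variable
\[
X=\ell^{3/2}\arctan\big(\ell^{-3/2}(h_k(w)-c_k)\big).
\]
Moving a point inside $W$ changes neither $\mathcal O$, nor $k$, nor the conditional law of $\sigma$. Hence, for $y\in w$,
\[
\partial_yX=\gamma\,E[\xi_y\mid\mathcal O,w,k],
\]
where $0<\gamma\le1$ and $\gamma\to1$ in probability. Approximate $\xi$ in $\mathscr H_z$ by covariant fields that depend only on points within a fixed distance of $y$. For large $\ell$, the conditional expectation leaves such fields unchanged. Since $\ell^{-1}\sum_{y\in w}\xi_y^2$ is uniformly integrable, we conclude that
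\begin{equation}\label{X}
EX^2=o(\ell^3),\qquad E\sum_{y\in\eta\cap W}(\partial_yX-\xi_y)^2=o(\ell).
\end{equation}

\emph{Step 3: localization.} Let $\mathcal F_{lr}$ be generated by $\eta\cap(l,r)$, and put $X_{lr}=E[X|\mathcal F_{lr}]$. Define the bounded local function
\[
\psi=\frac1{3\ell^3}\int_{-2\ell}^{-\ell}\int_\ell^{2\ell}X_{lr}\,dr\,dl .
\]
We use the version $X_{lr}=\mathsf X(l,r,\eta\cap(l,r))$, where
\[
\mathsf X(l,r,w')=\frac{E\big[X(w'\cup\eta)\,e^{-\sum_{y\in w'}U(y|\eta)};\ \eta\cap(l,r)=\emptyset\big]}{E\big[e^{-\sum_{y\in w'}U(y|\eta)};\ \eta\cap(l,r)=\emptyset\big]} .
\]
For almost every position of the other points of $w'$, this function is jointly continuous in $(l,r,y)$ and absolutely continuous in $y\in w'$. For $y\in(l,r)$, differentiation gives
\[
\partial_yX_{lr}=E[\partial_yX|\mathcal F_{lr}]-\Cov(X,A_y|\mathcal F_{lr}),\qquad
A_y=\sum_{y'\in\eta\setminus(l,r)}V'_{c(y)c(y')}(y-y').
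\]
In addition, $X_{lr}$ jumps when $y$ crosses $l$ or $r$. The integrals over $l$ and $r$ turn these jumps into absolutely continuous contributions. Consequently,
\[
\partial_y\psi=\mathsf w(y)\xi_y+R_y^{(1)}+R_y^{(2)}+R_y^{(3)},\qquad
\mathsf w(y)=\frac1{3\ell^3}\iint\one\{l<y<r\}\,dr\,dl,
\]
where $\int\mathsf w=1$. The three remainders come from $E[\partial_yX|\mathcal F_{lr}]-\xi_y$, from the jumps, and from the covariances. We show that
\begin{equation}\label{rem}
E\sum_y(R_y^{(i)})^2=o(\ell^{-1}),\qquad i=1,2,3.
\end{equation}

For $i=1$, the left side is at most $C\ell^{-2}$ times the average over $l,r$ of
\[
E\sum_{y\in\eta\cap(l,r)}\big(E[\partial_yX|\mathcal F_{lr}]-\xi_y\big)^2 .
\]
This is $o(\ell)$ by \eqref{X} and the same finite-range approximation of $\xi$.

For $i=2,3$ we treat the right endpoint; the left one is symmetric. The contribution to $R_y^{(2)}$ is $-(3\ell^3)^{-1}\int j_l(y)\,dl$, where $j_l(y)$ is the jump at $r=y$ of the martingale $r\mapsto X_{lr}$. Since $E\sum_yj_l(y)^2\le EX^2$, we get the bound $C\ell^{-4}EX^2=o(\ell^{-1})$.

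For $i=3$, only $y\in(r-1,r)$ contributes, and then $A_y$ is $\mathcal F_{l,r+1}$-measurable. Hence
\[
\sum_y\Cov(X,A_y|\mathcal F_{lr})^2\le E\big[(X_{l,r+1}-X_{lr})^2\,\big|\,\mathcal F_{lr}\big]\ E\Big[\sum_yA_y^2\,\Big|\,\mathcal F_{lr}\Big].
\]
The last factor is bounded by a constant. Indeed, let $n'$ be the number of points in $[r,r+1)$. A non-negative $C^2$ function with compact support satisfies $|V'|^2\le CV$, so
\[
\sum_yA_y^2\le Cn'\sum_{y'\in\eta\cap[r,r+1)}U(y'|\eta\setminus y').
\]
By \eqref{gnz} and $Ue^{-U}\le1$, the conditional expectation of the right side is at most $CE[n'+1|\mathcal F_{lr}]\le C$. For each $y$, the variable $r$ ranges over an interval of length $1$. Therefore the contribution to \eqref{rem} is at most
\[
C\ell^{-4}\sup_l\int_\ell^{2\ell}E(X_{l,r+1}-X_{lr})^2\,dr\le C\ell^{-4}EX^2=o(\ell^{-1}).
\]

This proves \eqref{rem}, and in particular $\psi\in\mathcal C_z$. The remainders vanish for $|y|>2\ell$. The inequality in \eqref{bar}, which uses only this support property, gives $\|\overline{\nabla\psi}-\xi\|_z\to0$.
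\end{proof}

\subsection{The mobility matrix}
Let $\omega_q$ be the minimizer in \eqref{mob}. It is linear in $q$, and $D\omega_q\perp\mathscr G_z$. Consequently,
\begin{equation}\label{harm}
\langle D\omega_{q'},\xi\rangle_z=q'\cdot M(z)q\qquad\text{for }\xi\in q+\mathscr G_z .
\end{equation}
By stationarity, $E_z\sum_y\partial_y\psi=0$ for tame $\psi$. Thus the constant field $\one$ satisfies
\begin{equation}\label{const}
\one\perp\mathscr G_z .
\end{equation}

\begin{prop}\label{pM}
The matrix $M$ is continuous on $[0,\infty)^m$, and
\[
c\operatorname{diag}(z_a)\le M(z)\le\operatorname{diag}(D_a\varrho_a),\qquad \sum_bM_{ab}(z)/D_b=\varrho_a(z).
\]
\end{prop}

\begin{proof}
The upper bound follows by taking $\xi=q$. For the lower bound, consider the field $\beta^a_y=e^{U(y|\eta\setminus y)}\one\{c(y)=a\}$. For tame $\psi$, \eqref{gnz} gives
\[
\langle\beta^a,\overline{\nabla\psi}\rangle_z=z_aE_z\int\partial_y\psi(\eta\cup y^a)\,dy=0 .
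\]
Hence $z_aq_a=\langle\beta^a,\omega_q\rangle_z$. Since $\|\beta^a\|_z^2\le Cz_a$, the lower bound follows. By \eqref{const}, the field $(1/D_b)_b$ is its own minimizer, and \eqref{harm} gives the stated identity.

By Lemma \ref{tame}, $q\cdot M(z)q$ is an infimum of continuous functions of $z$, so it is upper semicontinuous. Let $z_n\to z$, and use the minimizers at $z_n$ as densities with respect to the measures defining $\mathscr H_{z_n}$. Along a subsequence, these signed measures converge weakly to one with a density $\xi\in\mathscr H_z$, and $\langle D\xi,\xi\rangle_z\le\liminf q\cdot M(z_n)q$. The fields $\bar\bv$ from \eqref{curl} and the fields $\bar\bv^a$ are bounded and almost everywhere continuous. Thus $\xi$ is closed and satisfies \eqref{pair} with the vector $q$. Since \eqref{pair} determines $q_a$ whenever $z_a>0$, Theorem \ref{closed} gives $\xi\in q+\mathscr G_z$. This proves lower semicontinuity.
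\end{proof}

\section{Hydrodynamic Limit}\label{s4}

\subsection{Tightness}
Let $\mathsf m_\delta$ denote the modulus of continuity on $[0,T]$. Under $\mathbb P_N^{eq}$, the forward--backward decomposition \cite{LZ} reads
\[
x_i(t)-x_i(0)=\sqrt{D_{c(i)}/2}\,\big(B_i(t)+\hat B_i(T-t)-\hat B_i(T)\big),
\]
where $(\hat B_i)$ is another family of independent Brownian motions. By the Cauchy--Schwarz inequality, for each $\gamma>0$ there is $\delta>0$ such that
\begin{equation}\label{tight}
\mathbb E_N^{eq}\exp\Big\{\gamma\sum_i\mathsf m_\delta(x_i)\Big\}\le2^N .
\end{equation}
Hence $\pi^N$ and the empirical process are exponentially tight under $\mathbb P_N^{eq}$. The same holds under $\mathbb P_N$ if $F_N^0\le e^{KN}$. Under Assumption \ref{a2}, the entropy inequality shows that both are tight.

\subsection{Entropy production}\label{sent}
We first assume $F_N^0\le e^{KN}$. Fix a path $\br$, let $B_\epsilon(\br)$ be the ball around it, and put
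\[
\beta=-\lim_{\epsilon\to0}\limsup_{N\to\infty}L^{-1}\log\mathbb Q_N(B_\epsilon(\br)).
\]
Our goal is to show that $I(\br)\le\beta$, so we may assume $\beta<\infty$. Choose a subsequence and radii $\epsilon_N\to0$ along which the limit $\beta$ is attained. Let $\tP$ be $\mathbb P_N$ conditioned on $\pi^N\in B_{\epsilon_N}(\br)$. Under $\tP$, the empirical densities converge to the \emph{deterministic} path $\br$. Moreover, $\tP\le e^{CN}\mathbb P_N^{eq}$, and the entropy of $\tP$ relative to $\mathbb P_N$ is $\beta L+o(L)$. We pass to further subsequences without comment. Related entropy arguments for lattice systems appear in \cite{KJZ}.

By Girsanov's theorem \cite{F}, the conditioning adds a drift to \eqref{sde}. Write its conditional expectation given the current state as $D_{c(i)}\alpha_i$. Then
\begin{equation}\label{cost}
\limsup_{N\to\infty}\frac1{4L}\int_0^T\tE\sum_iD_{c(i)}\alpha_i^2\,dt\le\beta .
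\end{equation}
Let $F_t\le e^{CN}$ be the density at time $t$ with respect to $\nu_N$. It solves a linear parabolic equation with a square integrable source in divergence form, so $F\in L^2(0,T;H^1)$. With $g_i=\partial_i\log F_t$, the equation states that for $\Phi\in C^1$,
\begin{equation}\label{cont}
\big[\tE\Phi\big]_0^T=\int_0^T\tE\Big[\partial_t\Phi+\sum_iD_{c(i)}(\alpha_i-g_i)\partial_i\Phi\Big]dt .
\end{equation}
Testing the equation with $\log(F+\epsilon)$, using \eqref{cost}, and letting $\epsilon\to0$ gives
\begin{equation}\label{fisher}
\frac1L\int_0^T\tE\sum_ig_i^2\,dt\le C .
\end{equation}

We also need uniform integrability of the particle numbers. By Jensen's inequality, the density of $\nu_N$ with respect to the uniform measure is at most $e^{CN}$. Divide $\T$ into $\lfloor L\rfloor$ equal cells, with occupation numbers $n_j$. Under the uniform measure, a given vector $(n_j)$ has probability at most $C^N\prod_j1/n_j!$. The entropy inequality therefore gives, at every time,
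\begin{equation}\label{ui}
\tE\sum_jn_j\log^+n_j\le CL .
\end{equation}

\subsection{Local equilibrium}
Let $\eta_{t,x}=\{L(x_i(t)-x)\}_i$ be the configuration seen from $x\in\T$, with its types. Write $[h]_N=\int_0^T\!\int_\T\tE\,h\,dx\,dt$ for a function $h$ of $(t,x)$ and the state at time $t$.

\begin{prop}\label{le}
For almost every $t$, the measure $\br(t)$ has a density of the form $\varrho(z(t,\cdot))$. The law of $(t,x,\eta_{t,x})$ under $dt\,dx\,d\tP$ converges to $dt\,dx\,\mu_{z(t,x)}$.
\end{prop}

\begin{proof}
By \eqref{ui}, these laws are tight and the local particle numbers are uniformly integrable. A limit point has the form $dt\,dx\,Q_{t,x}$, where $Q_{t,x}$ is stationary and its intensity is the density $\br(t,x)$ of $\br(t)$. As in \cite{GPV,V1}, we proceed in two steps.

\emph{One block.} We show that $Q=Q_{t,x}$ is a mixture of the $\mu_z$; compare \cite{Ge}. For $\varphi\in C_c^\infty(\R)$ and admissible $h$, put
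\[
f(\eta)=\sum_{y\in\eta,\ c(y)=a}e^{U(y|\eta\setminus y)}\varphi'(y)\,h(\eta\setminus y).
\]
Integrating by parts in each position and using \eqref{fisher}, we get $[\chi(t,x)f(\eta_{t,x})]_N=O(L^{-1})$ for bounded $\chi$. Thus $Q[f]=0$ for almost every $(t,x)$, simultaneously for a countable determining family of such $f$. It follows that there is a $\sigma$-finite measure $Q_a$ such that, for all $f'\ge0$,
\begin{equation}\label{canon}
Q\Big[\sum_{y\in\eta,\ c(y)=a}e^{U(y|\eta\setminus y)}f'(y,\eta\setminus y)\Big]=\iint f'(y^a,\eta)\,dy\,Q_a(d\eta).
\end{equation}

Let $A_r$ be the sum of $r^{-1}e^{U(y|\eta\setminus y)}$ over the points of type $a$ in $[r,2r]$. By the ergodic theorem, $A_r$ converges in probability to an invariant variable $\mathsf z_a\in[0,\infty]$. This variable is unchanged when one point is removed. For local $h\ge0$ and large $r$, \eqref{canon} gives $Q_a[h]=Q[hA_r]$.

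Take $h=\one\{|\eta\cap[-2,2]|\le K\}$. Applying \eqref{canon} with $y\in[0,1]$ shows that $Q_a[h]<\infty$. By Fatou's lemma, $\mathsf z_a<\infty$ almost surely. On the invariant set $\{\mathsf z_a\le K\}$, the convergence of $A_r$ holds in $L^1$. Multiplying $h$ by the indicator of this set, we obtain $Q_a=\mathsf z_aQ$. Thus, conditionally on $\mathsf z=(\mathsf z_a)_a$, the measure $Q$ satisfies \eqref{gnz} with activities $\mathsf z$. By uniqueness it equals $\mu_{\mathsf z}$.

\emph{Two blocks.} Let $\theta=(\theta^0,\dots,\theta^m)$, $u=(u^0,\dots,u^m)$, and
\[
\Theta^\pm_R(x)=\frac1R\int_3^{3+R}\tau_{\pm s}\theta(\eta_{t,x})\,ds .
\]
Let $\varrho_R(x)=n(\eta_{t,x}\cap[0,R])/R$. Under $\mu_z$ we have $\Theta_R^\pm\to u(z)$ and $\varrho_R\to\varrho(z)$ as $R\to\infty$. In particular, by the first step,
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\big[\,|\Theta_R^+-\Theta_R^-|\,\big]_N=0 .
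\]

Fix $0<\delta<1/2$. Apply \eqref{green}, centered at $x$, with $\chi$ supported in $[3,L\delta-3]$ and equal to $1$ except on two linear ramps of length $R$. Then
\[
\int\chi'\,\tau_s\theta\,ds=\Theta_R^+(x)-\Theta_R^-(x+\delta).
\]
The field in \eqref{green} is bounded and moves only particles inside $(x,x+\delta)$. The bounded vector $\Phi=\Theta^-_R(x)-\Theta_R^+(x+\delta)$ depends only on the particles outside this interval. Integration by parts and \eqref{fisher} therefore give
\[
\Big|\big[\Phi\cdot(\Theta_R^+(x)-\Theta_R^-(x+\delta))\big]_N\Big|
\le\Big[\frac CL\sum_{i:\,x_i\in(x,x+\delta)}|g_i|\Big]_N\le C\delta .
\]
Consequently,
\begin{equation}\label{two}
\big[\,|\Theta_R^+(x)-\Theta_R^+(x+\delta)|^2\big]_N\le C\delta+C\big[\,|\Theta_R^+-\Theta_R^-|\,\big]_N .
\end{equation}

The map $u$ is continuous and injective. On each compact set of activities, $\varrho$ is thus a uniformly continuous function of $u$. Outside a set of arbitrarily small measure, for large $R$ and $N$, the pair $(\Theta_R^+,\varrho_R)$ is close to $(u(z),\varrho(z))$ for some $z$ in a fixed compact set. This holds at $x$ and at $x+\delta$, uniformly in $\delta$. Hence \eqref{two} and \eqref{ui} imply
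\[
\lim_{\epsilon\to0}\limsup_{R\to\infty}\limsup_{N\to\infty}\sup_{\epsilon\le\delta\le2\epsilon}\big[\,|\varrho_R(x)-\varrho_R(x+\delta)|\,\big]_N=0 .
\]
The average of $\varrho_R(x+\delta)$ over $\delta\in[\epsilon,2\epsilon]$ converges, as $N\to\infty$, to the corresponding average of $\br(t,x+\delta)$. It follows that $\varrho(\mathsf z)=\br(t,x)$, $Q_{t,x}$-almost surely, for almost every $(t,x)$. Since $\varrho$ is injective, $\mathsf z$ is deterministic.
\end{proof}

\subsection{Limit of the microscopic forces}
We now take a two-scale limit in the spirit of \cite{ZP}. Let $\eta^i$ be the configuration of the other particles seen from particle $i$. Let $\Gamma_N$ be the measure
\[
\frac1L\sum_i\tE\big[\delta_{(x_i(t),\,c(i),\,\eta^i(t))}\big]\,dt .
\]
By Proposition \ref{le}, \eqref{ui} and \eqref{gnz}, it converges weakly to the measure $\Gamma$ whose fiber over $(t,x)$ defines the inner product of $\mathscr H_{z(t,x)}$.

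Insert the factor $g_i$ or $\alpha_i$ in the definition of $\Gamma_N$. By \eqref{fisher}, \eqref{cost} and the Cauchy--Schwarz inequality, the resulting signed measures converge along a subsequence to $\xi\,\Gamma$ and $\alpha\,\Gamma$, with $\xi,\alpha\in L^2(\Gamma)$. The convergence holds against all bounded test functions that are continuous $\Gamma$-almost everywhere. Omitting the subscript $z(t,x)$, we have
\begin{equation}\label{l2}
\int_0^T\!\!\int_\T\langle D\xi,\xi\rangle\,dx\,dt<\infty,\qquad
\frac14\int_0^T\!\!\int_\T\langle D\alpha,\alpha\rangle\,dx\,dt\le\beta .
\end{equation}

\begin{lem}\label{forces}
For almost every $(t,x)$, the field $\xi(t,x)$ is closed and $D(\alpha-\xi)\perp\mathscr G_{z(t,x)}$. Moreover, in distributions,
\begin{equation}\label{du}
\partial_xu^a(z)=\langle\xi,\bar\bv^a\rangle,\qquad 0\le a\le m .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi(t,x)$ be smooth and let $\bv$ be a bounded local field. The $i$th component of $\int\chi(t,s/L)\,\tau_s\bv\,ds$ is $\chi(t,x_i)\bar\bv_i+O(L^{-1})$.

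For the fields \eqref{curl}, integration by parts shows that the scalar product of this vector with $(g_i)$ has mean zero. Hence $\iint\chi\langle\xi,\bar\bv\rangle=0$, and $\xi$ is closed. For $\bv=\bv^a$, \eqref{green} gives instead
\[
\big[\partial_x\chi\;\theta^a(\eta_{t,x})\big]_N=-\frac1L\int_0^T\tE\sum_i\big(\chi(t,x_i)\bar\bv^a_i+O(L^{-1})\big)g_i\,dt .
\]
The limit of this identity is \eqref{du}.

Finally, let $\psi$ be tame, and apply \eqref{cont} to $\Phi=L^{-1}\int_\T\chi(t,x)\psi(\eta_{t,x})\,dx$. Both $\Phi$ and $\partial_t\Phi$ are $O(L^{-1})$, while
\[
\partial_i\Phi=L^{-1}\big(\chi(t,x_i)\,\overline{\nabla\psi}_i+O(L^{-1})\big).
\]
Thus $\iint\chi\langle D(\alpha-\xi),\overline{\nabla\psi}\rangle=0$. We conclude by Lemma \ref{tame}.
\end{proof}

\subsection{Energy estimate}

\begin{prop}\label{reg}
The path $\br$ is regular, and $\xi(t,x)\in q(t,x)+\mathscr G_{z(t,x)}$ with $q_a=\partial_xz_a/z_a$.
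\end{prop}

\begin{proof}
By Theorem \ref{closed}, $\xi\in q+\mathscr G_z$ for a measurable vector $q(t,x)$, which we set to zero on the types with $z_a=0$. The norms $\|\bar\bv^a\|_z$ are bounded uniformly in $z$, by \eqref{bar}. Hence \eqref{du} shows that $u^a(z(t,\cdot))\in H^1(\T)$ for almost every $t$. By \eqref{pair},
\[
\partial_xu^0=-4u^0\,\varrho\cdot q,\qquad \partial_xu^a=u^a(q_a-4\varrho\cdot q).
\]
By \eqref{const}, $\varrho\cdot q=\langle\one,\xi\rangle$. This is at most $(\sum_a\rho_a)^{1/2}\|\xi\|$ in absolute value, and so is integrable in $x$ for almost every $t$.

Thus $u^0$ solves a linear differential equation with an integrable coefficient. It is positive almost everywhere, and hence everywhere. Therefore $z_a=u^a/u^0$ belongs to $H^1(\T)$, and $\partial_xz_a=z_aq_a$. Finally, $q\cdot Mq\le\langle D\xi,\xi\rangle$, so \eqref{energy} follows from \eqref{l2}.
\end{proof}

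\subsection{Proof of Theorem \ref{t1}}
Apply \eqref{cont} to $\Phi=L^{-1}\sum_i\phi_{c(i)}(t,x_i)$. In the limit,
\[
\Big[\int_\T\phi\cdot d\br\Big]_0^T-\iint\br\cdot\partial_t\phi=\iint\langle D(\alpha-\xi),\partial_x\phi\rangle .
\]
By Lemma \ref{forces}, we may replace the field $\partial_x\phi$ on the right by $\omega=\omega_{\partial_x\phi}$. By \eqref{harm} and Proposition \ref{reg}, $-\langle D\xi,\omega\rangle=J\cdot\partial_x\phi$. The expression in the definition of $I(\br)$ therefore equals
\[
\iint\big(\langle D\alpha,\omega\rangle-\langle D\omega,\omega\rangle\big)\le\frac14\iint\langle D\alpha,\alpha\rangle\le\beta .
\]
This proves $I(\br)\le\beta$ for every $\br$. Together with exponential tightness, a covering argument gives \eqref{ld}.

If $\br$ lies in the support of a limit point of $\{\mathbb Q_N\}$, then $\beta=0$. Thus, when $F_N^0\le e^{KN}$, every such $\br$ is a weak solution.

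Under Assumption \ref{a2}, the event $\{F_N^0>e^{KN}\}$ has probability at most $C/K$. For large $K$, conditioning on its complement gives initial densities bounded by $2e^{KN}$. Hence every limit point is within $C/K$, in total variation, of a measure supported on weak solutions. Letting $K\to\infty$ completes the proof. \qed

\section{Uniqueness}\label{s5}

\subsection{The multi-color system}
Let $V_{ab}=V$ and $D_a=D$. Under $\mu_z$, the positions form the one-component Gibbs measure with activity $|z|$. The colors are independent of the positions and of each other, with probabilities $\gamma_a=z_a/|z|=\rho_a/\rho$.

\begin{lem}\label{colM}
With $\bar q=\sum_a\gamma_aq_a$,
\[
q\cdot M(z)q=D\rho\,\bar q^{\,2}+\rho S(\rho)\sum_a\gamma_a(q_a-\bar q)^2 .
\]
\end{lem}

\begin{proof}
By \eqref{const}, the constant part $\bar q$ splits off. We may therefore assume $\bar q=0$ and $\sum_a\gamma_aq_a^2=1$. Given the positions, the variables $q_{c(y)}$, $y\in\eta$, are orthonormal. The projection onto their span commutes with translations and with the derivatives $\partial_y$, and it fixes the field $q$. It thus suffices to minimize over functions
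\[
\psi=\sum_{y_0\in\eta}q_{c(y_0)}\,\psi_1(y_0|\eta\setminus y_0),
\]
where $\psi_1$ does not depend on the colors. Put $\varphi=\int\tau_s\psi_1\,ds$. Every $\varphi$ in \eqref{self} arises in this way: take $\psi_1=\kappa(y_0)\varphi$ with $\kappa\in C_c^\infty$ and $\int\kappa=1$. By orthonormality and stationarity, $\|q+\overline{\nabla\psi}\|_z^2$ is $\rho$ times the expectation in \eqref{self}.
\end{proof}

By Proposition \ref{pM}, $S$ is continuous on $(0,\infty)$, at most $D$, and bounded below on bounded sets.

\begin{proof}[Proof of Theorem \ref{t2}(1)]
For a regular path, $\bar q=\partial_x\log|z|$ and $q_a-\bar q=\partial_x\log\gamma_a$ wherever these are defined. Lemma \ref{colM} gives
\[
J_a=-\rho S(\rho)\,\partial_x\gamma_a-D\gamma_a\,\partial_xP(\rho),
\]
which is \eqref{color}. By Theorem \ref{t1}, it remains to prove uniqueness.

We start with the total density. Since $\partial_xP(\rho)$ is integrable and $\min_xP(\rho)\le P(\bar\rho)$, we have $P(\rho)\in L^1(0,T;L^\infty)$. Since $P$ is locally bi-Lipschitz, the first equation in \eqref{color} has a bounded solution $\rho'$ with the same initial value. By the H\"older and Harnack estimates for uniformly parabolic equations, $\rho'$ is continuous and positive for $t>0$.

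We use Oleinik's argument. Put $\Pi(t)=\int_0^t(P(\rho)-P(\rho'))\,ds$, so that $\rho-\rho'=D\,\partial_x^2\Pi$. Mollify this identity in $x$, multiply by the mollification of $\partial_t\Pi$, and integrate. Removing the mollifier gives
\[
\iint(\rho-\rho')\big(P(\rho)-P(\rho')\big)\le0 .
\]
The passage to the limit is justified by $\rho-\rho'\in L^\infty(0,T;L^1)$ and $\partial_t\Pi\in L^1(0,T;L^\infty)$. Hence $\rho=\rho'$.

Since $\rho$ is bounded, \eqref{energy} and Lemma \ref{colM} show that $\partial_x\rho_a$ and $J_a$ belong to $L^2((0,T)\times\T)$. Thus $\rho_a\in C([0,T];L^2)$. Let $\rho\gamma$ be the difference of the $a$th components of two solutions, so that $|\gamma|\le1$. With $j=-D\,\partial_xP(\rho)$,
\[
\partial_t\rho+\partial_xj=0,\qquad \partial_t(\rho\gamma)+\partial_x\big(j\gamma-\rho S(\rho)\,\partial_x\gamma\big)=0 .
\]
On $[\delta,T]$ the density $\rho$ is bounded below, and the chain rule gives
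\[
\frac d{dt}\int\rho\gamma^2=-2\int\rho S(\rho)(\partial_x\gamma)^2\le0 .
\]
At time $\delta$ we have $\int\rho\gamma^2\le\int|\rho\gamma|$, which tends to zero as $\delta\to0$. Hence $\gamma=0$.
\end{proof}

\subsection{Propagation of chaos}
Let $\mathcal T_{s,t}$ be the solution operator, from time $s$ to time $t$, of the linear equation for $\rho_a$ in \eqref{color}. It acts on densities bounded by $\rho(s)$. The limit law $\mathbf P$ in Theorem \ref{t2}(2) is determined by
\begin{equation}\label{fdd}
\mathbf P\big[x(t_j)\in A_j,\ 0\le j\le k\big]=\frac1{\bar\rho}\int_\T\one_{A_k}\mathcal T_{t_{k-1},t_k}\one_{A_{k-1}}\cdots\one_{A_1}\mathcal T_{t_0,t_1}\one_{A_0}\,\rho(0)\,dx,
\end{equation}
for $0=t_0<\dots<t_k\le T$ and intervals $A_j$.

\begin{proof}[Proof of Theorem \ref{t2}(2)]
We use the recoloring argument of Rezakhanlou \cite{R}. At time $t_j$, give color $1$ to the particles with $x_i(t_l)\in A_l$ for all $l\le j$, and color $2$ to the others. The entropy of the uncolored system does not increase in time, and a coloring adds at most $N\log2$. Thus Assumption \ref{a2} holds at time $t_j$.

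By induction, the empirical density of color $1$ at time $t_j$ converges in probability to a bounded density. By the Markov property and part (1), it is carried by $\mathcal T_{t_j,t_{j+1}}$ to time $t_{j+1}$. Hence the finite-dimensional marginals of the empirical process converge in probability to \eqref{fdd}. Tightness was proved in \eqref{tight}.
\end{proof}

\subsection{The Maxwell--Stefan equation}\label{sMS}
We return to a general mixture, with all $z_a>0$. Put $f_{ab}=-(M^{-1})_{ab}$ for $a\ne b$. By Proposition \ref{pM}, $\sum_b(M^{-1})_{ab}\rho_b=1/D_a$. Using this to eliminate the diagonal entries from $-q=M^{-1}J$, we obtain \eqref{ms}. The bound $M\le\operatorname{diag}(D_a\rho_a)$ states that friction between the components dissipates:
\[
\sum_{a<b}f_{ab}\,\rho_a\rho_b\Big(\frac{J_a}{\rho_a}-\frac{J_b}{\rho_b}\Big)^2\ge0 .
\]
Summing \eqref{ms} over $a$ gives $\partial_t\sum_a\rho_a/D_a=\partial_x^2p(z)$, which is all that remains of the gradient property. For colors, $f_{ab}=\rho^{-1}(S(\rho)^{-1}-D^{-1})$. The equation of \cite{S2} also has the form \eqref{ms}, with the ideal gas relation $z_a=\rho_a$ and a constant friction $f_{12}$.

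\begin{rem}
For three components with constant frictions, global strong well-posedness of the Maxwell--Stefan system has recently been proved by Bothe \cite{B}. That result does not apply here, since our coefficients depend on the composition and are only known to be continuous. We leave open the uniqueness of weak solutions of \eqref{pde} for a general mixture, and the lower bound matching \eqref{ld}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} K. Bannai and M. Sasada, Varadhan's decomposition of shift-invariant closed $L^2$-forms for large scale interacting systems on the Euclidean lattice, arXiv:2111.08934.

\bibitem{BCC} L. Bertini, N. Cancrini and F. Cesi, The spectral gap for a Glauber-type dynamics in a continuous gas, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002).

\bibitem{BT} L. Bertini and C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle, \emph{J. Stat. Phys.} 117 (2004).

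\bibitem{B} D. Bothe, Global strong solutions for the ternary Maxwell--Stefan diffusion system, arXiv:2610.00162.

\bibitem{F} H. F\"ollmer, Random fields and diffusion processes, in \emph{Lecture Notes in Math.} 1362, Springer, 1988.

\bibitem{Ge} H.-O. Georgii, \emph{Canonical Gibbs Measures}, Lecture Notes in Math. 760, Springer, 1979.

\bibitem{GK} H.-O. Georgii and T. K\"uneth, Stochastic comparison of point random fields, \emph{J. Appl. Probab.} 34 (1997).

\bibitem{GGM} A. Giunti, C. Gu and J.-C. Mourrat, Quantitative homogenization of interacting particle systems, arXiv:2011.06366.

\bibitem{G} I. Grigorescu, Self-diffusion for Brownian motions with local interaction, \emph{Ann. Probab.} 27 (1999).

\bibitem{GMN} C. Gu, J.-C. Mourrat and M. Nitzschner, Quantitative equilibrium fluctuations for interacting particle systems, arXiv:2401.10080.

\bibitem{GP} M. Z. Guo and G. C. Papanicolaou, Self-diffusion of interacting Brownian particles, in \emph{Probabilistic Methods in Mathematical Physics}, Academic Press, 1987.

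\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988).

\bibitem{KJZ} M. Kaiser, R. L. Jack and J. Zimmer, A variational structure for interacting particle systems and their hydrodynamic scaling limits, arXiv:1805.01411.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988).

\bibitem{Q} J. Quastel, Diffusion of color in the simple exclusion process, \emph{Comm. Pure Appl. Math.} 45 (1992).

\bibitem{R} F. Rezakhanlou, Propagation of chaos for symmetric simple exclusions, \emph{Comm. Pure Appl. Math.} 47 (1994).

\bibitem{S1} I. Seo, Large-deviation principle for interacting Brownian motions, \emph{Comm. Pure Appl. Math.} 70 (2017).

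\bibitem{S2} I. Seo, Scaling limit of two-component interacting Brownian motions, arXiv:1510.04776.

\bibitem{Sp} H. Spohn, Equilibrium fluctuations for interacting Brownian particles, \emph{Comm. Math. Phys.} 103 (1986).

\bibitem{U} K. Uchiyama, Scaling limits of interacting diffusions with arbitrary initial distributions, \emph{Probab. Theory Related Fields} 99 (1994).

\bibitem{V1} S. R. S. Varadhan, Scaling limits for interacting diffusions, \emph{Comm. Math. Phys.} 135 (1991).

\bibitem{V2} S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in \emph{Pitman Res. Notes Math.} 283, Longman, 1993.

\bibitem{VY} S. R. S. Varadhan and H.-T. Yau, Diffusive limit of lattice gas with mixing conditions, \emph{Asian J. Math.} 1 (1997).

\bibitem{ZP} V. V. Zhikov and A. L. Piatnitski, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006).

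\end{thebibliography}

\end{document}
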